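\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\qed}{\hspace*{\fill}$\Box$\par\medskip}
\newcommand{\st}[2]{\medskip\noindent{\bf #1.} {\em #2}\par\medskip}

\begin{document}
\title{Nine Cusps and a Group Law in Every Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barth proved that a complex $K3$-surface with nine cusps is the quotient of a torus by a group of order three. Katsura and Sch\"utt extended this to all characteristics except three. We settle the remaining characteristic. There the surface compactifies such a quotient of an algebraic group exactly when the code of its cusps has dimension three, and the torus is replaced by $\Ga^2$ with an action of $\mu_3$. We determine all codes that occur on each $K3$-surface. As a result, one lattice characterises the generalised Kummer surfaces of order three over every algebraically closed field.
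\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a $K3$-surface with nine disjoint $A_2$-configurations of smooth rational curves, and let $\bar X$ be their contraction to nine cusps. Over the complex numbers Barth [B1] showed that $\bar X$ is the quotient of a torus by an automorphism of order three with nine fixed points. This is the analogue of Nikulin's theorem on sixteen nodes [N]; see also Bertin [Be]. The $18$ curves span a lattice $R=9A_2$. If $L$ is its primitive closure in $\Pic(X)$, then $Q=L/R\subset\F_3^9$ is called the {\em code}. In Barth's situation $Q$ is always the three-dimensional space of affine functions on the plane $\F_3^2$. We write $K$ for the corresponding overlattice of $9A_2$. It has rank $18$ and discriminant $27$.

Katsura and Sch\"utt [KS1] proved the same in every characteristic $p\ne3$. For $p=3$ they recently showed [KS2] that a $3$-divisible set of nine cusps exists exactly on the supersingular surfaces of Artin invariant $\sigma\le5$, and that the triple cover is then rational. So this cover is never an abelian surface. The purpose of this note is to decide when it nevertheless carries a group law.

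Call $(A,G)$ a {\em Kummer pair} if $A$ is a smooth connected commutative algebraic group of dimension two, and $G$ is a group scheme of order three acting on $A$ by group automorphisms, with a finite fixed scheme of length nine.

\st{Theorem 1}{For a $K3$-surface $X$ over an algebraically closed field of any characteristic $p$ the following are equivalent.

(a) There is an embedding $K\subset\Pic(X)$, which for $p\neq3$ is primitive.

(b) $X$ is birational to $A/G$ for a Kummer pair $(A,G)$.}

Only the case $p=3$ is new. There a non-primitive embedding of $K$ leads to a configuration $R=3E_6$. We define $\bar X$, $L$ and $Q=L/R$ for it as before. The code has dimension at most three for $9A_2$ and at most one for $3E_6$. We call it {\em full} if equality holds.

\st{Theorem 2}{Let $p=3$, and let $\bar X$ have singularities $9A_2$ or $3E_6$. Then $\bar X$ contains the quotient $A/G$ of a Kummer pair as an open subset if and only if its code is full. There are three cases:
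$$\begin{array}{c|c|c|c}
\mbox{singularities}&X&A&G\\ \hline
9A_2&\mbox{supersingular}&\Ga^2&\mu_3\\
3E_6^0&\mbox{supersingular}&\Ga^2&\alpha_3\\
3E_6^1&\mbox{ordinary}&\mbox{ordinary abelian surface}&\Z/3
\end{array}$$
In the last case the code is automatically full. In the first two cases the covering by $A$ extends to a $G$-torsor over the smooth part of $\bar X$, which is singular exactly over the complement of $A/G$, and $A/G$ has one of the equations
$$\begin{array}{rll}
{\rm(I)}&w^3=x\,l^3+y\,m^3+q,\\
{\rm(II)}&w^3=y^2+ax^{10}+bx^4+cx^2,&a\ne0.
\end{array}$$
Here $l,m$ are independent linear forms and $q$ is a quadratic form in $x,y$. Every Kummer pair whose quotient is birational to a $K3$-surface arises in this way.}

One would like to drop the condition on the code, as one can for $p\ne3$. The next result shows exactly how far this fails. The {\em length} of a word in $\F_3^9$ is the number of its nonzero entries.

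\st{Theorem 3}{Let $p=3$, and let $Q\subset\F_3^9$ be a subspace of dimension $d$. A $K3$-surface carries nine disjoint $A_2$-configurations with code $Q$ if and only if all nonzero words of $Q$ have length $6$ or $9$, and the surface is supersingular with $3-d\le\sigma\le6-d$.}

The zero code and the code of homogeneous linear functions on $\F_3^2$ have no word of length nine. Hence every $K3$-surface in characteristic three which carries nine cusps also carries nine cusps that are not $3$-divisible. The supersingular surfaces in Theorem 1 are, for $p=3$, those with $\sigma\le3$ (section 6).

The model for Theorem 2 is Matsumoto's theory of inseparable Kummer surfaces in characteristic two [M1], which builds on Schr\"oer [S] and Kond\=o--Schr\"oer [KoS]. From [M1] we take the idea of looking for $\Ga^2$ in the smooth locus of an inseparable cover, and of restricting the equation by the Cartier operator. Equations $w^3=f(x,y)$ for surfaces with ten cusps are due to Shimada and Zhang [SZ], and quartic models also appear in [KS2]. That an ordinary abelian surface gives a quotient with $3E_6^1$ is known, see [G] and [Z]. In that case our contribution is the converse.

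\medskip
Convention: The base field $k$ is algebraically closed, and $p=3$ unless stated otherwise. Root lattices are negative definite, $U$ is the hyperbolic plane, and discriminants are taken in absolute value. The smooth part of $\bar X$ is denoted by $X^0$.

\section{Lattices and codes}

The first three lemmas hold in all characteristics. A vector of $(9A_2)^\vee$ determines a word in $(9A_2)^\vee/9A_2=\F_3^9$. If this word has length $n$, the square of the vector is at most $-2n/3$, and is congruent to $-2n/3$ modulo $2$.

\st{Lemma 1}{Up to isometry $K$ has exactly one proper even overlattice $K'$. It has discriminant $3$ and root system $3E_6$, and it is also the only proper even overlattice of $3E_6$. Every nonzero vector $\kappa$ in $K^\vee$ or $K'^\vee$ has $\kappa^2\le-2$.}

Proof. The words of $K^\vee$ are the functions on $\F_3^2$ orthogonal to all affine functions. These are the polynomials of degree $\le2$. None has length one or two, because affine functions separate points. This gives the last assertion, since $K'^\vee\subset K^\vee$.

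The group $K^\vee/K$ consists of the quadratic forms. A form of rank two has length $4$ or $8$, so the nonzero isotropic classes are the $\pm u^2$ with $u$ linear. Adjoin $u^2$ to the code. A word which is not a function of $u$ alone has length six. The functions of $u$ are spanned by the characteristic functions of three parallel lines, each of which enlarges $3A_2$ to $E_6$. So the overlattice has root system $3E_6$ and discriminant $3$. Finally, the nonzero isotropic classes for $3E_6$ are $(\pm1,\pm1,\pm1)$, and they are all equivalent. \qed

\st{Lemma 2}{The primitive closure of an $ADE$-configuration of curves on $X$ has no roots besides those of the configuration. Conversely, let $L\subset\Pic(X)$ be primitive, negative definite and spanned over $\Q$ by roots. Then an isometry of $\Pic(X)$ maps $L$ to the primitive closure of such a configuration.}

Proof. This is standard. A root is effective up to sign. If it is orthogonal to an ample class of the contracted surface, it is supported on the contracted curves. For the converse choose $h\in L^\perp$ with $h^2>0$, orthogonal to no root outside $L$. Make $h$ nef by reflections and a sign, and take the curves orthogonal to $h$. \qed

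\st{Lemma 3}{The nonzero words in the code of nine cusps have length $6$ or $9$. A code with this property has dimension $\le3$. If the dimension is $3$, it defines the lattice $K$.}

Proof (cf.\ [B1], [B2], [KS1]). Lengths are divisible by three because $L$ is even. A word of length three would give a new root.

Let the dimension be three. A coordinate which does not vanish on the code is nonzero on $18$ words. As $26\cdot6>8\cdot18$, no coordinate vanishes, and the lengths add up to $162$. So there are exactly two words of length nine, and after changing signs they are $\pm(1,\dots,1)$. Now the coordinates are nine points of $\F_3^2$, counted with multiplicity, and the words are the affine functions. Every line contains three of the points. Summing over the four lines through a point of multiplicity $n$ gives $9+3n=12$, so $n=1$. A larger code is excluded by Lemma 1. \qed

From now on $p=3$ and $R=9A_2$ or $3E_6$. Then $L^\vee/L$ is an $\F_3$-vector space of odd dimension. For nine cusps with a code of dimension $d$, its dimension is $9-2d\ge3$.

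\st{Lemma 4}{The surface $X$ is ordinary or supersingular. If it is ordinary, then $R=3E_6$ and the code is full.}

Proof. The Picard number $\rho$ is at least $19$. Finite height $h$ implies $\rho\le22-2h$ [A1], and infinite height implies $\rho=22$ [MP]. This proves the first assertion.

The group $\Pic(X)/3$ injects into $H^1(X,\Omega^1_{\log})$. For ordinary $X$ one has $H^1(X,\Omega^1_{\log})\otimes k=H^1(X,\Omega^1)$ by [BK, 7.3]. So $L\otimes k$ is a subspace of codimension two in the nondegenerate space $H^1(X,\Omega^1)$. Its radical therefore has dimension $\le2$. This dimension is that of $L^\vee/L$. \qed

For supersingular $X$ the discriminant group of $\Pic(X)$ is $\F_3^{2\sigma}$ with $\sigma\geq1$ [A1]. We shall use that an even hyperbolic $3$-elementary lattice of rank $>2$ is determined by its rank and discriminant [RS, \S1].

\st{Lemma 5}{If $X$ is supersingular, then $N:=L^\perp$ is $U\oplus A_2$ or $U(3)\oplus A_2$.}

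Proof. Each $n\in N^\vee$ is the projection of some $n+\kappa\in\Pic(X)^\vee$ with $\kappa\in L^\vee$. Both $3(n+\kappa)$ and $3\kappa$ lie in $\Pic(X)$, so $3n\in N$. Thus $N$ is $3$-elementary and hyperbolic of rank four. The discriminant of $L\oplus N$ is a square, so that of $N$ is $3$ or $27$. \qed

Proof of Theorem 3. Suppose $X$ has nine cusps with code $Q$. Lemmas 3 and 4 give everything except the inequality. Let $3^n$ be the discriminant of $N$, and $3^r$ the index of $L\oplus N$ in $\Pic(X)$. Then $0\le r\le n\le3$ and
$$2\sigma=9-2d+n-2r,$$
which implies $3-d\le\sigma\le6-d$.

Conversely, let $L$ be the overlattice of $9A_2$ defined by $Q$. It is even, with root system $9A_2$. Put $N=U(3)\oplus A_2$ and $r=6-d-\sigma$. Then $0\le r\le3$. Also $r<9-2d$, since $d\le3$ and $\sigma\ge1$. A nondegenerate quadratic space over $\F_3$ contains all nondegenerate spaces of smaller dimension. So we can glue $L$ and $N$ along $r$-dimensional subspaces of their discriminant groups. The result is even, hyperbolic and $3$-elementary, of rank $22$ and discriminant $3^{2\sigma}$. Hence it is isometric to $\Pic(X)$. It contains $L$ primitively, and Lemma 2 applies. \qed

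\section{Frobenius at the singular points}

By Artin [A2] there are two double points of type $E_6$ in characteristic three,
$$E_6^\epsilon:\quad z^2=x^3+y^4+\epsilon x^2y^2,\qquad\epsilon=0,1.$$
The point $E_6^1$ has local fundamental group $\Z/3$ and a smooth universal cover. No other rational double point in this characteristic has that fundamental group.

Let $\bar X$ have three points $P_1,P_2,P_3$ of type $E_6$. There is an exact sequence, compatible with the Frobenius map $F$,
$$0\to H^1(X^0,\mathcal O)\to\bigoplus_iH^2_{P_i}(\mathcal O_{\bar X})\to H^2(\bar X,\mathcal O)=k.$$
Since $\omega_{\bar X}$ is trivial, the last map restricted to $H^2_{P_i}$ is dual to the inclusion of the constants in the complete local ring. So it is an isomorphism on the socle. The socle is spanned by the \v Cech class $[z/xy]$, and
$$F\Big[\frac z{xy}\Big]=\Big[\frac{z(x^3+y^4+\epsilon x^2y^2)}{x^3y^3}\Big]=\epsilon\Big[\frac z{xy}\Big].$$
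Therefore all three points are of type $E_6^1$ if $X$ is ordinary, and all are of type $E_6^0$ if $X$ is supersingular.

\st{Lemma 6}{If $X$ is ordinary, then $\bar X=A/G$ for a Kummer pair with $A$ an ordinary abelian surface and $G=\Z/3$.}

Proof. Choose generators $s_i$ of the three socles which map to the same $F$-invariant generator of $H^2(\bar X,\mathcal O)$. Then $s_1+s_2+s_3$ and $s_1-s_2$ are independent elements of
$$H^1(X^0,\mathcal O)^{F=1}=H^1_{\rm et}(X^0,\Z/3).$$
Let $A\to\bar X$ be the normal triple cover defined by the first. It is nontrivial near each $P_i$. So $A$ is smooth, and its canonical bundle is trivial.

The second class remains nonzero on the preimage of $X^0$. By purity it gives a connected \'etale triple cover of $A$, so $A$ is not $K3$. Moreover $b_2(A)\ge b_2(\bar X)=4$, so $A$ is neither bielliptic nor quasi-bielliptic. By the classification [BM] it is abelian.

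Take one of the three fixed points as origin, and let $g$ generate the covering group. As $1-g$ is an isogeny, we have $1+g+g^2=0$, that is, $(1-g)^2=-3g$. So $1-g$ has degree nine. Its kernel has three points, hence $A[3]$ has nine and $A$ is ordinary. \qed

In the supersingular case we work with $1$-forms. Let $\mathcal C$ be the Cartier operator on closed forms. It kills exactly the locally exact forms and fixes exactly the logarithmic ones. A form $du/u$ is regular on $X^0$ if and only if the divisor of $u$ on $X^0$ is three times a divisor. As $H^0(X^0,\mathcal O)=k$, this gives
\begin{equation}\label{code}
Q=\Pic(X^0)[3]\simeq\{\mbox{closed regular $1$-forms on $X^0$ fixed by }\mathcal C\}.
\end{equation}

\st{Lemma 7}{If $X$ is supersingular and the code is full, there is a three-dimensional space $W$ of closed regular $1$-forms on $X^0$ with $\mathcal C(W)\subset W$.}

Proof. Fixed vectors of a semilinear map which are independent over $\F_3$ are independent over $k$. So for nine cusps we take $W=Q\otimes k$.

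For $3E_6^0$, the identification (\ref{code}) gives one logarithmic form. The sum of the three socles meets $H^1(X^0,\mathcal O)$ in a plane killed by $F$. By the sequence $0\to\mathcal O\stackrel F\to\mathcal O\to d\mathcal O\to0$, this plane gives two independent locally exact forms. Let $W$ be the span of these three forms. \qed

\section{The projective models}

In this section $X$ is supersingular and the code is full, so $L=K$ or $K'$. We show that $\bar X$ has an affine open subset
$$S:\quad w^3=f(x,y)$$
containing all its singular points, where

\medskip
(i) $f$ has degree four and its leading form has distinct roots, or

(ii) $f=y^2+\varphi(x)$ with $\deg\varphi=10$.

\medskip\noindent
We write classes on $X$ as $n+\kappa$ with $n\in N^\vee$ and $\kappa\in L^\vee$.

\st{Claim 1}{Each $h\in N$ with $h^2>0$ can be made nef on $X$ by an isometry of $N$. Every curve orthogonal to it is then one of the $18$ given curves, or has its class in $N$.}

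Proof. Let $h_0\in N$ come from an ample class on $\bar X$. Let $C=n+\kappa$ be a $(-2)$-curve which is not contracted and has $\kappa\ne0$. Lemma 1 gives $n^2=-2-\kappa^2\ge0$, and $n.h_0>0$. Hence $C.h=n.h>0$ for every $h$ in the positive cone of $N$.

Now move the given $h$ into the positive cone, and minimise $h.h_0$ under reflections in the roots of $N$. Then $h$ is also nonnegative on the $(-2)$-curves with $\kappa=0$. \qed

Suppose first that $N=U(3)\oplus A_2$. This lattice has a basis $e_1,\dots,e_4$ with $e_i^2=-2$ and $e_i.e_j=1$ for $i\ne j$, because that Gram matrix is even, hyperbolic and $3$-elementary of discriminant $27$. Put $H=\sum e_i$. Then $H^2=4$, and for $n=\sum a_ie_i\in N$ we have
\begin{equation}\label{cong}
n^2=(H.n)^2-3\sum a_i^2\equiv(H.n)^2\pmod3 .
\end{equation}
By Claim 1 we may assume that $H$ is nef.

\st{Claim 2}{The system $|H|$ embeds $\bar X$ as a quartic. If $R=3E_6$, no line on this quartic passes through a singular point.}

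Proof. Suppose $E=n+\kappa$ has $E^2=0$ and $H.E=1$ or $2$. The Hodge index theorem gives $n^2\le1$. So $\kappa=0$ by Lemma 1, and this contradicts (\ref{cong}). In the absence of such classes, Saint-Donat's theorem [SD] says that $|H|$ maps $X$ birationally onto a normal quartic, contracting exactly the curves orthogonal to $H$. By Claim 1 and (\ref{cong}) these are the $18$ given curves.

A line through a singular point gives a root $n+\kappa$ with $\kappa\ne0$ and $H.n=1$. Then $0\le n^2\le1/4$ and $n^2\in\frac23\Z$. So $n^2=0$ and $\kappa^2=-2$. A vector of $K'^\vee$ with integral square lies in $K'$. If $L=K'$, it follows that $n\in N$, contrary to (\ref{cong}). \qed

\st{Claim 3}{This quartic has an affine equation of type (i), and is smooth at infinity.}

Proof. Let $\Psi$ be its equation. By Euler's formula the four partial derivatives of $\Psi$ define the singular scheme $\Sigma$. In characteristic three this scheme has length $3$ at a cusp $xy=z^3$, and length $9$ at a point $E_6^0$. In both cases $\Sigma$ has length $27$.

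Three general combinations of the derivatives cut out a finite complete intersection of length $27$ containing $\Sigma$. So they cut out $\Sigma$. The ideal of a complete intersection is saturated, hence these three cubics span all the derivatives. Thus {\em the four derivatives are linearly dependent}. In suitable coordinates $\partial\Psi/\partial w=0$. The quartic is not a cone, so we may write
$$\Psi=zw^3-f_4(x,y,z).$$

The point $(0:0:0:1)$ is smooth. Suppose there is a singular point on $z=0$. By a linear change of $x,y$ and a substitution $w\mapsto w+\lambda y$ we move it to $(0:1:0:0)$. The local equation is then $zw^3=f_4(x,1,z)$, with the right side in $(x,z)^2$. So the $w$-axis lies on the surface. For $3E_6$ this contradicts Claim 2. At a cusp the quadratic part has rank two, and the cubic part does not vanish on its kernel. Here that kernel would be the $w$-axis, which is again impossible.

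Finally, a multiple root of $f_4(x,y,0)$ would give a singular point on $z=0$, by solving $w^3=\partial f_4/\partial z$. \qed

\st{Claim 4}{If $N=U\oplus A_2$, there is an equation of type (ii).}

Proof. Let $e,s$ be a basis of $U$ with $e^2=0$, $e.s=1$, $s^2=-2$. We may assume that $h=3e+s$ is nef. Its complement in $N$ is $\langle-4\rangle\oplus A_2$. By Claim 1 the curves orthogonal to $h$ form a configuration $R+A_2$, and they are all orthogonal to $U$.

The classes $s$ and $e$ are effective of degree one with respect to $h$. So each is the sum of one irreducible curve and a divisor supported on $R+A_2$. If $Z$ is this divisor for $s$, then $(s-Z)^2=-2+Z^2\geq-2$ forces $Z=0$. The class $e$ is orthogonal to all its own components, so it is nef. Thus $|e|$ is a genus one fibration with section $s$, whose Weierstra\ss\ model has singularities $R+A_2$.

The Euler numbers of the reducible fibres add up to at least $27>24$. So the fibration is quasi-elliptic, and its Weierstra\ss\ equation is $w^3=y^2+\varphi(x)$ with $\deg\varphi\le12$. Put the additional $A_2$ over $x=\infty$, and absorb in $w$ all monomials of $\varphi=\sum\varphi_ix^i$ which are cubes. With $t=1/x$, $y'=t^6y$, $w'=t^4w$, the equation at infinity is
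$$w'^3=y'^2+\varphi_{11}t+\varphi_{10}t^2+\varphi_8t^4+\dots$$
It has a cusp only if $\varphi_{11}=0$ and $\varphi_{10}\neq0$. The open set $S$ is the complement of the section and of the fibre at infinity. \qed

\section{The group law}

For the next two lemmas let $S$ be any surface of type (i) or (ii) with only rational double points. Let $\bar X$ be its closure as a quartic in case (i). In case (ii) let it be the Weierstra\ss\ model with the cusp at infinity resolved. The form
$$\eta=\frac{dx}{f_y}=-\frac{dy}{f_x}$$
is regular and nowhere zero on $S\cap X^0$. It is closed, since $dx\wedge dy=0$ on $S$. The form $\omega=dw\wedge\eta$ generates the canonical bundle of the $K3$-surface $X$.

\st{Lemma 8}{The closed regular $1$-forms on $X^0$ are $\langle1,x,y\rangle\eta$ in case (i), and $\langle1,x,x^2,x^3\rangle\eta$ in case (ii).}

Proof. In case (i) the boundary of $S$ consists of four lines. For general linear coordinates, $t=1/x$ is a local parameter along each of them and $t^3f_y$ is a unit there. So $\eta$ vanishes to order exactly one along each line.

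In case (ii) the form $\eta=dx/2y$ vanishes to order three along the section. The function $t=1/x$ is a local parameter along all three components of the fibre at infinity, and $\eta=t^4dt/y'$. Along the component meeting the section, $y'$ is a unit with nonconstant restriction. Along the other two, $y'/t$ is a unit. So $\eta$ vanishes along these components to orders $4,3,3$.

Hence the listed forms are regular. If $\alpha$ is any regular $1$-form on $X^0$, both $\alpha\wedge\eta$ and $\alpha\wedge x\eta$ are constant multiples of $\omega$. So they vanish, and $\alpha=g\eta$ with $g$ regular on $S$. Write $g=g_0+g_1w+g_2w^2$ with $g_i\in k[x,y]$. Then $d\alpha=(g_1+2g_2w)\omega$, so $\alpha$ is closed if and only if $g\in k[x,y]$.

In case (i) regularity at infinity means $g\in H^0(\mathcal O_{\bar X}(1))=\langle1,x,y,w\rangle$. In case (ii) regularity along the section forces $g$ to have degree $\le1$ in $y$. The first fibre component, where $y$ has a pole of order six, forces $g\in k[x]$. The other two force $\deg g\le3$. \qed

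For a polynomial $g=\sum g_{ij}x^iy^j$ put $[g]=\sum g_{3i+2,3j+2}^{1/3}\,x^iy^j$. The following formula is a case of one in [M1, \S2.2].

\st{Lemma 9}{For $g\in k[x,y]$ one has $\mathcal C(g\eta)=(w^2[g]+w[gf]+[gf^2])\,\eta$.}

Proof. The Cartier operator respects wedge products. So $dx\wedge\mathcal C(g\eta)=\mathcal C(x^2dx\wedge g\eta)=0$, and $\mathcal C(g\eta)=g'\eta$ for some function $g'$. Likewise $g'\omega=\mathcal C(w^2dw\wedge g\eta)=\mathcal C(w^2g\omega)$. The usual formula for the residue form of a hypersurface computes $g'$ by applying the three-variable analogue of $[\;]$ to
$$w^2g\,(w^3-f)^2=w^8g+w^5gf+w^2gf^2.$$
This gives the assertion. \qed

\st{Lemma 10}{If $X$ is supersingular and the code is full, then $S$ has an equation (I) or (II).}

Proof. Move a singular point to the origin and absorb in $w$ the monomials which are cubes. Then $f$ has no such monomials and no linear terms. Let $W$ be the space of Lemma 7. For $g\eta\in W$ the form $\mathcal C(g\eta)$ is closed, so $[gf]=0$.

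In case (i) we have $W=\langle1,x,y\rangle\eta$. The conditions $[f]=[xf]=[yf]=0$ say that $x^2y^2$, $xy^2$ and $x^2y$ do not occur in $f$. So $f=xl^3+ym^3+q$. The leading form has derivatives $l^3,m^3$ and distinct roots, so $l$ and $m$ are independent.

In case (ii), $[gf]^3$ is the coefficient of $x^2$ in $g$. Hence $W=\langle1,x,x^3\rangle\eta$. Now $\mathcal C(g\eta)=[2g\varphi y^2]\eta$ must lie in $W$. So $x^8$ does not occur in $\varphi$, $x\varphi$ or $x^3\varphi$. This means $\varphi_8=\varphi_7=\varphi_5=0$, which is (II). \qed

What matters in (I) and (II) is that both derivatives of $f$ are {\em additive} polynomials.

\st{Lemma 11}{Every surface $S$ of the form (I) or (II) is the quotient of a Kummer pair $(\Ga^2,G)$. It has nine cusps and $G=\mu_3$, or three points $E_6^0$ and $G=\alpha_3$, or a single singularity which is not a rational double point. In the first two cases the code is full, and the covering extends to a $G$-torsor over $X^0$ which is singular exactly over $X^0\setminus S$.}

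Proof. Put $A=\operatorname{Spec}k[\xi,\zeta]=\Ga^2$ with $\xi^3=x$ and $\zeta^3=y$. Define $\tilde f\in k[\xi,\zeta]$ by $\tilde f^3=f$, and put
$$D=\tilde f_\zeta\,\partial_\xi-\tilde f_\xi\,\partial_\zeta .$$
The coefficients of $D$ form an endomorphism $\Phi$ of $\Ga^2$ of degree nine. Its linear part $\Phi_0$ has trace zero. As $D$ kills cubes, we have $D^3(\xi,\zeta)=\Phi_0^2\Phi$, that is, $D^3=-\det(\Phi_0)D$.

So a multiple of $D$ defines an action of $G=\mu_3$ if $\det\Phi_0\ne0$, and of $G=\alpha_3$ otherwise. The action respects the group law because $\Phi$ is additive, and its fixed scheme is $\ker\Phi$. The ring of invariants contains the normal ring $k[x,y,\tilde f]$, is finite over it and has the same fraction field. Hence $A/G=S$.

The singular points of $S$ are the images of the points of $\ker\Phi$. They are all isomorphic, since the translations by these points commute with $D$. If the quadratic part of $f$ has rank two, they are nine cusps. If it vanishes, there is one triple point. If it has rank one, let $n=3$ or $9$ be the length of $\ker\Phi$ at the origin. By the Morse lemma and after absorbing cubes, the singularity is $w^3=y^2+x^{n+1}$. This is $E_6^0$ for $n=3$, and is not a rational double point for $n=9$.

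Assume now that the singularities are rational double points. In (I) we may take $q=xy$ or $q=x^2$. There are three singular points precisely if $q=x^2$ and $m$ is not a multiple of $x$, or in (II) if $c=0\ne b$. Lemma 9 gives the following values of $\mathcal C$:
$$\begin{array}{llll}
{\rm(I)},\ q=xy:&\eta\mapsto\eta,&x\eta\mapsto-m\eta,&y\eta\mapsto-l\eta,\\
{\rm(I)},\ q=x^2:&\eta\mapsto0,&x\eta\mapsto0,&y\eta\mapsto-m\eta,\\
{\rm(II)}:&\eta\mapsto-c^{1/3}\eta,&x\eta\mapsto-(a^{1/3}x^3+b^{1/3}x)\eta,&x^3\eta\mapsto-c^{1/3}x\eta.
\end{array}$$
For nine cusps this semilinear map is bijective, so it has three independent fixed vectors. For three points it is not nilpotent, so it has a nonzero fixed vector. By (\ref{code}) the code is full.

The table also shows that a nonzero constant multiple of $\eta$ is, locally on $X^0$, of the form $du/u$ with $u$ a unit if $G=\mu_3$, and of the form $du$ if $G=\alpha_3$. The equations $\tau^3=u$ patch to a $G$-torsor over $X^0$. It is singular exactly over the zeros of $\eta$, that is, over $X^0\setminus S$. From $du\wedge\eta=0$ we get $u\in k(x,y)$, so its function field is $k(\xi,\zeta)$. Hence over $S\cap X^0$ it coincides with $A$. The identity $du=(D\tau)^3\eta$ shows that its vector field is a constant multiple of $D$. \qed

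\section{The converse}

Let $(A,G)$ be a Kummer pair, at first in any characteristic, with $A/G$ birational to a $K3$-surface $X$. We use the following remark twice.

\medskip
$(*)$ {\em A normal projective surface with trivial canonical sheaf which is birational to $X$ has only rational double points, and $X$ is its minimal resolution.}

\medskip\noindent
Indeed, the canonical divisor of the minimal resolution is $-Z$ with $Z\ge0$ exceptional, and $p_g=1$ forces $Z=0$.

\st{Lemma 12}{If $G$ is \'etale, then $A$ is an abelian surface. The quotient has singularities $9A_2$ for $p\ne3$, and $3E_6^1$ for $p=3$.}

Proof. The quotient map is separable, so the $2$-form of $X$ pulls back to a nonzero form. Hence $A$ is not ruled. By Chevalley's structure theorem it is abelian, and $G$ preserves its $2$-form. For $p\ne3$ the nine fixed points therefore give cusps.

For $p=3$ the singularities are rational double points by $(*)$. Their local fundamental group is $\Z/3$, so they are of type $E_6^1$. A generator $g$ of $G$ satisfies $1+g+g^2=0$, hence its invariants in $H^2(A,\Q_\ell)=\Lambda^2H^1(A,\Q_\ell)$ have dimension four. So there are $(22-4)/6=3$ singular points. \qed

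\st{Lemma 13}{If $p=3$ and $G=\mu_3$ or $\alpha_3$, then $(A,G)$ is one of the pairs of Lemma 11, with nine or three fixed points.}

Proof. The action is given by a vector field $D$ with $D^3=D$ or $D^3=0$. Trivialising the tangent bundle by translations turns $D$ into a map $\Phi:A\to\operatorname{Lie}A$. It is a homomorphism, because $G$ respects the group law, and its kernel has length nine. So $A$ is affine and killed by three. Hence $A\simeq\Ga^2$ [Se, VII, Prop.~11].

Let $x,y$ now denote additive coordinates on $A$. As in Lemma 11, the linear part of $\Phi$ satisfies $\Phi_0^2=1$ or $0$. So $\Phi_0=\pm1$, or $\Phi_0$ has trace zero.

The space $V=\langle Dx,Dy\rangle$ is the image under $D$ of all additive polynomials, so it does not depend on the coordinates. Apply the Euclidean algorithm, with substitutions $x\mapsto x+\lambda y^{3^j}$ and $y\mapsto y+\lambda x^{3^j}$. It brings a basis of $V$ into the form
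$$P(x),\quad P_1(x)+P_2(y),\qquad\deg P\cdot\deg P_2=9,\quad\deg P_1<\deg P_2 .$$
If $\deg P_2=9$ and $\deg P_1=3$, we remove $y^9$ by a substitution $x\mapsto x+\lambda y^3$. After possibly exchanging $x$ and $y$, two cases remain.

{\em Case 1: $Dx$ and $Dy$ have degree three, with independent leading forms.} If $\Phi_0$ has trace zero, then $D=f_y\partial_x-f_x\partial_y$ with $f$ as in (I). Otherwise we may assume $\Phi_0=1$. The map $u\mapsto(u-Du)^{1/3}$ on linear forms is then semilinear and bijective. In a basis of fixed vectors we have $Dx=x-x^3$ and $Dy=y-y^3$. The functions $r=Dx/Dy$ and $s=x-ry$ are invariant, and $(r^3-r)y^3=s-s^3$. So the quotient has the rational function field $k(r,s)$, a contradiction.

{\em Case 2: $V=\langle P(x),y\rangle$ with $\deg P=9$.} Suppose $Dx$ is a multiple of $P$. Then $\Phi_0$ has a nonzero eigenvalue, so $D$ is diagonalisable on $V$ with eigenvalues $\pm1$. One eigenvector is $P$. After replacing $y$ by $y+\lambda P$, another is $y$. The invariant field is then generated by $x^3$ and one of $yP^{\pm1}$, again a contradiction.

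So we may take $Dx$ as the new coordinate $y$. Then $\Phi_0$ is not scalar, hence has trace zero. This gives $D=y\partial_x+\lambda P(x)\partial_y$ with $\lambda\neq0$, so $-D=f_y\partial_x-f_x\partial_y$ with $f$ as in (II).

In both cases $(*)$ applies to the quartic or Weierstra\ss\ model, and excludes the third alternative of Lemma 11. \qed

Proof of Theorem 2. If $X$ is ordinary, the assertions about $\bar X$ are Lemmas 4 and 6. If $X$ is supersingular with a full code, they are Lemmas 10 and 11. Conversely, let $A/G$ be birational to a $K3$-surface. By Lemmas 12 and 13 it has singularities $9A_2$ or $3E_6$. The corresponding $18$ curves on $X$ have a full code, by Lemma 4 in the \'etale case and by Lemma 11 otherwise. If $A/G$ is open in a given $\bar X$, these are the curves contracted in $\bar X$. \qed

Proof of Theorem 1. Let $p\ne3$. By [B1] and [KS1, Thm.~1.1, Lemma 2.2], nine cusps always have primitive closure $K$ and come from an abelian surface with an automorphism of order three. Together with Lemmas 2 and 12 this gives the equivalence.

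Let $p=3$. By Lemmas 1, 2 and 3, condition (a) says that $X$ has a configuration $9A_2$ or $3E_6$ with a full code. By Theorem 2 this is equivalent to (b). \qed

For supersingular $X$ in characteristic three, (a) implies $3^{2\sigma}\le27\cdot27$ by Lemma 5. Conversely, $\sigma\le3$ implies (a) by Theorem 3 with $d=3$.

\section{The dual cubic modulo three}

The basic example in [B1], taken from [BL], is the double plane branched along the dual of a smooth cubic $C$. We use it to show how the torus degenerates to $\Ga^2$. The idea of zooming in on the fixed points is that of [M2] in residue characteristic two.

Let $C$ be defined over a complete discretely valued field of characteristic zero with residue field $k$. Assume that $C$ has good supersingular reduction and that its $3$-torsion points are rational. The double plane is the quotient of $C\times C$ by
$$g(u,v)=(u+v,\;v-3(u+v)),$$
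which permutes the collinear points $u$, $u+v$, $-2u-v$ cyclically.

Let $s,t$ be the same formal parameter on the two factors. Among the values $s(\gamma)$, $\gamma\in C[3]$, let $\nu$ have the largest absolute value. Put $s=\nu x$ and $t=\nu^5y$, and give the function field of $C\times C$ the Gauss norm in $x,y$. Its residue field is $k(x,y)$.

By Weierstra\ss\ preparation, $\nu^{-9}[3](\nu x)$ reduces to a polynomial $P(x)$ of degree nine. Its roots are the residues of the $s(\gamma)/\nu$, and these depend additively on $\gamma$. So $P$ is additive, with nine or three distinct roots. Up to terms of smaller norm, the formal group law gives
$$g^*x-x=\nu^4y,\qquad g^*y-y=-\nu^4P(x).$$
Hence $(g^*-1)/\nu^4$ reduces to the derivation $D=y\partial_x-P(x)\partial_y$.

The residues of $g$-invariant functions are killed by $D$, and they form a subfield of $k(x,y)$ of index at most three. So they form the field $k(x,y)^D$. By Lemma 11 this is the function field of a $K3$-surface of type (II). It is not ruled, so by [Ab] the valuation is centred on a divisor of every regular proper model. Thus the special fibre of any smooth proper model of the resolved double plane is this surface. The quotient of $\Ga^2$ has nine cusps if $|s(\gamma)|$ is the same for all eight points of order three. Otherwise it has three points $E_6^0$.

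\section{References}
\parindent0pt\parskip3pt

[Ab] Abhyankar, S.: On the valuations centered in a local domain. Amer. J. Math. 78, 321--348 (1956)

[A1] Artin, M.: Supersingular $K3$ surfaces. Ann. Sci. ENS (4) 7, 543--567 (1974)

[A2] Artin, M.: Coverings of the rational double points in characteristic $p$. In: Complex Analysis and Algebraic Geometry, Iwanami Shoten, 11--22 (1977)

[B1] Barth, W.: $K3$ surfaces with nine cusps. Geom. Dedicata 72, 171--178 (1998)

[B2] Barth, W.: On the classification of $K3$-surfaces with nine cusps. arXiv:math/9805082

[Be] Bertin, J.: R\'eseaux de Kummer et surfaces $K3$. Invent. math. 93, 267--284 (1988)

[BK] Bloch, S., Kato, K.: $p$-adic \'etale cohomology. Publ. Math. IHES 63, 107--152 (1986)

[BL] Birkenhake, C., Lange, H.: A family of abelian surfaces and curves of genus four. Manuscr. math. 85, 393--407 (1994)

[BM] Bombieri, E., Mumford, D.: Enriques' classification of surfaces in char.\ $p$, II. In: Complex Analysis and Algebraic Geometry, Iwanami Shoten, 23--42 (1977); III. Invent. math. 35, 197--232 (1976)

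[G] Gonzalez-Hernandez, A.: The classification of generalised Kummer surfaces in positive characteristic. arXiv:2608.21534

[KS1] Katsura, T., Sch\"utt, M.: $K3$ surfaces with 9 cusps in characteristic $p$. J. Pure Appl. Algebra 225 (2021), arXiv:1902.01579

[KS2] Katsura, T., Sch\"utt, M.: The 3-divisibility of divisors on $K3$ surfaces in characteristic 3. arXiv:2604.25227

[KoS] Kond\=o, S., Schr\"oer, S.: Kummer surfaces associated with group schemes. arXiv:1912.12015

[M1] Matsumoto, Y.: Inseparable Kummer surfaces. arXiv:2403.02770

[M2] Matsumoto, Y.: Supersingular reduction of Kummer surfaces in residue characteristic 2. arXiv:2302.09535

[MP] Madapusi Pera, K.: The Tate conjecture for $K3$ surfaces in odd characteristic. Invent. math. 201, 625--668 (2015)

[N] Nikulin, V.V.: On Kummer surfaces. Math. USSR Izv. 9, 261--275 (1975)

[RS] Rudakov, A.N., Shafarevich, I.R.: Surfaces of type $K3$ over fields of finite characteristic. J. Soviet Math. 22, 1476--1533 (1983)

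[S] Schr\"oer, S.: Kummer surfaces for the selfproduct of the cuspidal rational curve. arXiv:math/0504023

[SD] Saint-Donat, B.: Projective models of $K$-3 surfaces. Amer. J. Math. 96, 602--639 (1974)

[Se] Serre, J.-P.: Algebraic Groups and Class Fields. Springer (1988)

[SZ] Shimada, I., Zhang, D.-Q.: $K3$ surfaces with ten cusps. arXiv:math/0411425

[Z] Zhao, T.: The good reduction of generalized Kummer surfaces in the non-supersingular case. arXiv:2608.06323

\end{document}
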